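\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{H\"older Equivalences between Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Pansu, bi-Lipschitz equivalent Carnot groups are isomorphic. Does this remain true for bi-H\"older homeomorphisms with exponent close to $1$? We prove that it does, for all Carnot groups, whenever the horizontal part of the map is slightly more regular along the cosets of the commutator subgroup than the H\"older condition requires. This includes all maps that send such cosets to cosets, and these maps can be nowhere differentiable. The main step shows that two systems of constant $2$-forms related by a bi-H\"older homeomorphism with exponent close to $1$ are related by a linear map. The proof uses degree theory and the classification of real algebras with involution. The question without the extra regularity is not settled here.
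\end{abstract}

\tableofcontents

\section{Introduction}

Several rigidity theorems in sub-Riemannian geometry have the same shape: if a homeomorphism between two Carnot groups distorts distances only mildly, then the groups are isomorphic. The model is Pansu's theorem \cite{Pa89}, in which the homeomorphism is bi-Lipschitz or quasiconformal. There the isomorphism is the derivative of the map at a suitable point.

H\"older maps need not have a derivative anywhere, and much less is known about them. Gromov \cite{Gr96} asked for the best exponent of a H\"older homeomorphism between two Carnot--Carath\'eodory spaces. For maps that are H\"older in both directions, the first thing to decide is whether Pansu's theorem leaves a gap.

\begin{question}\label{gap}
Let $G$ and $G'$ be non-isomorphic Carnot groups. Is there $\epsilon>0$ such that no homeomorphism between open subsets of $G$ and $G'$ is $(1-\epsilon)$-bi-H\"older?
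\end{question}

Gromov bounded H\"older exponents using the Hausdorff dimensions of submanifolds and the weights of differential forms. Later, Cornulier \cite{Co19} showed that sublinear bi-Lipschitz equivalences of hyperbolic groups induce bi-H\"older maps of their boundaries. Pallier \cite{Pal20} introduced invariants of such boundary maps in order to classify Heintze groups, among whose boundaries are the Carnot groups. As far as we know, the invariants in these works do not determine a Carnot group, and Question \ref{gap} is open. The difficulty is that Carnot groups come in continuous families, along which dimensions and weights are constant.

Our main result gives the gap for every pair of Carnot groups, under one further condition on the map.

\begin{thm}\label{main}
For every $n\in\mathbb{N}$ and $\theta>0$ there is $\epsilon>0$ with the following property. Let $G$ and $G'$ be Carnot groups of dimension $n$, and let $f$ be a $(1-\epsilon)$-bi-H\"older homeomorphism between non-empty open subsets of $G$ and $G'$. If $f$ is $\theta$-subcritical, then $G$ and $G'$ are isomorphic as graded groups.
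\end{thm}

The terms are defined in Subsection \ref{definitions}. The subcriticality condition is not automatic (Proposition \ref{critical}), so Theorem \ref{main} is not a full answer to Question \ref{gap}. It shows that a counterexample would have to oscillate at essentially the largest possible rate along the commutator subgroup, in every open set.

\subsection{Definitions}\label{definitions}

A \textit{Carnot group} is a simply connected Lie group $G$ whose Lie algebra is graded as $V_1\oplus\dots\oplus V_s$ and generated by $V_1$. We identify $G$ with its Lie algebra by the exponential map. Thus $x=x_1+\dots+x_s$, the identity is $0$, and the group law is polynomial, with
$$ (xy)_1=x_1+y_1,\qquad (xy)_2=x_2+y_2+\tfrac12[x_1,y_1]. $$
We write $\pi(x)=x_1$. The kernel of $\pi$ is the commutator subgroup $G_2=V_2\oplus\dots\oplus V_s$. The dilation $\delta_\lambda$ multiplies $V_j$ by $\lambda^j$.

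The Carnot--Carath\'eodory metric $d$ is left-invariant and geodesic, it is multiplied by $\lambda$ under $\delta_\lambda$, and it satisfies
\begin{equation}\label{ballbox}
d(0,x)\asymp \sum_j |x_j|^{1/j}.
\end{equation}
Its Hausdorff dimension is $Q=\sum_j j\dim V_j$. See \cite{LD17} for these facts. Objects attached to $G'$ carry a prime. A homeomorphism is \textit{$\alpha$-bi-H\"older} if both it and its inverse are $\alpha$-H\"older.

\begin{definition}\label{subcritical}
A map $f$ from a subset of $G$ to $G'$ is \textit{$\theta$-subcritical} if there is a constant $C$ such that
$$ |\pi' f(x)-\pi' f(y)|\leq C\,d(x,y)^{1+\theta}\qquad\text{whenever }\pi(x)=\pi(y). $$
\end{definition}

\begin{rmk}\label{examples}
A $(1-\epsilon)$-H\"older map always satisfies this inequality with exponent $1-\epsilon$ in place of $1+\theta$. Here are two classes of subcritical maps.
\begin{itemize}
\item Any map that sends cosets of $G_2$ into cosets of $G'_2$ is $\theta$-subcritical for all $\theta$. Such a map can be bi-H\"older with every exponent less than $1$ and still be nowhere differentiable (Proposition \ref{rough}).
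\item Suppose $\pi'\circ f$ is $\gamma$-H\"older for the Euclidean metric on a bounded set, with $\gamma>1/2$. Then $f$ is $(2\gamma-1)$-subcritical. Indeed, on bounded sets, $\pi(x)=\pi(y)$ implies $|x-y|\leq Cd(x,y)^2$ by \eqref{ballbox}.
\end{itemize}
\end{rmk}

\begin{definition}
Two tuples $(\omega_1,\dots,\omega_k)$ and $(\omega'_1,\dots,\omega'_k)$ of constant $2$-forms on $\R^m$ are \textit{linearly equivalent} if there is $A\in GL_m(\R)$ with $A^*\omega'_j=\omega_j$ for all $j$.
\end{definition}

\subsection{Background and results}

A map that is $\alpha$-H\"older with $\alpha>1/2$ pulls back constant $2$-forms to distributions. This goes back to Young \cite{Yo36}; see also \cite{BN11} and \cite{Zu11}. We recall the construction in Subsection \ref{pullbacks}. The core of Theorem \ref{main} is a quantitative version of the following Euclidean statement.

\begin{thm}\label{forms}
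For every $m$ there is $\epsilon>0$ with the following property. Let $(\omega_j)$ and $(\omega'_j)$ be tuples of constant $2$-forms on $\R^m$. Suppose that a $(1-\epsilon)$-bi-H\"older homeomorphism $u$ between non-empty open subsets of $\R^m$ satisfies $u^*\omega'_j=\omega_j$ for all $j$. Then the tuples are linearly equivalent.
\end{thm}

The equations $u^*\omega'_j=\omega_j$ are quadratic in $Du$, so an average of $Du$ need not satisfy them, even approximately. For a smooth map, however, they are equivalent to
$$ \omega'_j(Du\,e,w)=\omega_j(e,(Du)^{-1}w), $$
which is linear in the pair $(Du,(Du)^{-1})$. Our main observation is that an averaged form of this identity survives for H\"older homeomorphisms. For one form at a time, the map descends to the symplectic quotients, where it preserves volume. Degree theory then lets us move integrals from one side to the other. The averages that appear do not depend on $j$, so the identities for different forms can be combined.

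Linear identities cannot detect signatures, which also obstruct linear equivalence over $\R$. We recover them by finding a combination of $2\times2$ minors that is positive definite in the relevant directions.

Several ideas here are borrowed. Mollifying a map and pulling back forms is the method of \cite{BN11}, and of Kleiner, M\"uller and Xie \cite{KMX} for Carnot groups. Obtaining strong convergence from a positive combination of minors is a standard device of compensated compactness \cite{Ta79}. The passage from a tuple of forms to its algebra of adjoints, and from there to hermitian forms, is used in computational algebra by Brooksbank and Wilson \cite{BW12} and by Ivanyos and Qiao \cite{IQ19}.

\section{The main tools}

\subsection{Pulling back constant forms}\label{pullbacks}

Fix a smooth radial probability density $\varrho$ supported in the unit ball. Let $\varrho_s$ be its rescaling to the ball of radius $s$, and write $u_s=u*\varrho_s$. If $u$ oscillates by at most $a$ on $B(x,s)$, then $|u_s(x)-u(x)|\leq a$ and $|Du_s(x)|\leq Ca/s$.

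The following identities are checked by differentiation.

\begin{lemma}\label{primitives}
Let $\omega,\omega'$ be constant $2$-forms and let $u,\tilde u$ be smooth maps.
\begin{enumerate}[\normalfont (i)]
\item We have $u^*\omega'-\tilde u^*\omega'=d\big(\tfrac12\omega'(u-\tilde u,\,du+d\tilde u)\big)$.
\item If $u^*\omega'=\omega+d\beta$, then $(u^*\omega')^l=\omega^l+d\beta_{(l)}$, where
$$\beta_{(l)}=\beta\wedge\sum_{i=0}^{l-1}(u^*\omega')^i\wedge\omega^{l-1-i}.$$
\end{enumerate}
\end{lemma}

Let $u$ be $\alpha$-H\"older with constant $L$, where $\alpha>1/2$. By (i), the form $u_s^*\omega'-u_{s/2}^*\omega'$ has a primitive of size $O(L^2s^{2\alpha-1})$. Summing over dyadic scales, we see that $u_s^*\omega'$ converges to a distribution, denoted $u^*\omega'$, and that
\begin{equation}\label{young}
u_s^*\omega'=u^*\omega'+d\beta,\qquad |\beta|\leq CL^2s^{2\alpha-1},
\end{equation}
with $\beta$ continuous.

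If $u^*\omega'$ is a constant form, then on a closed ball we may take $\beta$ smooth, at the cost of doubling $C$. To do so, replace $\beta$ by $\beta_t+P(d\beta-d\beta_t)$, where $P$ is the Poincar\'e homotopy operator and $t$ is small.

\subsection{Degrees of approximate inverses}

\begin{lemma}\label{degree}
Let $L\geq10$ and $\rho\geq1$. Let $u,v:B(0,L^6\rho)\to\R^p$ be smooth maps on a ball in $\R^p$, with $|u(0)|,|v(0)|,|Du|,|Dv|\leq L$. Suppose that $u\circ v$ and $v\circ u$ are within distance $1$ of the identity on $B=B(0,L^4\rho)$.

Then there is $a\in\{1,-1\}$ such that, for every $p$-form $\mu$ supported in $B(0,\rho)$, the form $u^*\mu|_B$ is supported in $B(0,L^2\rho)$ and $\int_B u^*\mu=a\int\mu$.
\end{lemma}
\begin{proof}
If $x\in B$ and $|u(x)|\leq\rho$, then $|x|\leq|v(u(x))|+1<L^2\rho$. This gives the claim about supports, and shows that $u|_B$ has a constant degree $a$ over $B(0,\rho)$. Likewise $v|_B$ has a constant degree $a'$ over $B(0,L^2\rho)$.

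If $y\in B$ and $|u(v(y))|\leq\rho$, then $|y|\leq\rho+1$ and so $|v(y)|<L^2\rho$. Hence $\int_B(u\circ v)^*\mu=aa'\int\mu$. Since $u\circ v$ is close to the identity, it has degree $1$ over $B(0,\rho)$. Thus $aa'=1$.
\end{proof}

In this situation we always extend $u^*\mu|_B$ by zero, and similarly $F\circ u$ when $F$ is a function supported in $B(0,\rho)$.

\subsection{Algebras with involution}

Let $\mathcal A$ be a finite-dimensional unital real algebra with an involution $a\mapsto a^\dagger$, so that $(ab)^\dagger=b^\dagger a^\dagger$. Call $S\in\mathcal A$ \textit{hermitian} if $S^\dagger=S$. For a matrix $X$ over $\mathbb F\in\{\R,\mathbb C,\mathbb H\}$, let $\overline X^{\,t}$ be its conjugate transpose.

A \textit{signed quotient} of $\mathcal A$ is a surjective homomorphism $\chi:\mathcal A\to M_l(\mathbb F)$, together with an invertible matrix $J=\overline J^{\,t}$, such that
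$$ \chi(a^\dagger)=J^{-1}\,\overline{\chi(a)}^{\,t}J. $$
If $S$ is hermitian, then $J\chi(S)$ is a hermitian matrix. The next lemma is classical, and we include the short proof.

\begin{lemma}\label{involution}
There is a finite list of signed quotients of $\mathcal A$ with the following property. If $S$ is invertible and hermitian, and $J\chi(S)$ has the same signature as $J$ for every $(\chi,J)$ on the list, then $a^\dagger Sa=1$ for some $a\in\mathcal A$.
\end{lemma}
\begin{proof}
The quotient of $\mathcal A$ by its radical is a product of simple algebras, which the involution permutes. On a pair of exchanged factors we have $S=(s,s^\dagger)$, and $a=(s^{-1},1)$ works.

On an invariant factor $M_l(\mathbb F)$, the involution is the adjoint for a non-degenerate form $J$. This form is real or complex symmetric, real or complex skew-symmetric, complex hermitian, or quaternionic hermitian or skew-hermitian. The equation $a^\dagger Sa=1$ says that $J$ is isometric to the form $JS$, which has the same type. Real symmetric, complex hermitian and quaternionic hermitian forms are classified by rank and signature, and forms of the other types by rank alone. (See \cite{Sc85} for these classifications.) Our list consists of the factors of the former three types.

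We thus obtain $a$ with $a^\dagger Sa=1+\nu$, where $\nu$ is hermitian and lies in the radical. The binomial series for $b=(1+\nu)^{-1/2}$ is a polynomial in $\nu$. So $b$ is hermitian, and $(ab)^\dagger S(ab)=1$.
\end{proof}

\section{Warm-up: Getting equal ranks}

We first show what the usual argument with differential forms gives in the setting of Theorem \ref{forms}.

\begin{prop}\label{ranks}
Let $m\geq 2$, and let $u$ be an $\alpha$-H\"older map from a non-empty open subset of $\R^m$ to $\R^m$, with $\alpha>1-1/m$. If $u^*\omega'=\omega$ for constant $2$-forms $\omega,\omega'$, then $\rank\omega\leq\rank\omega'$.
\end{prop}
\begin{proof}
Suppose $(\omega')^l=0$ and $2l\leq m$. By \eqref{young} and Lemma \ref{primitives}(ii), we have $\omega^l=-d\beta_{(l)}$ with
$$ |\beta_{(l)}|\leq Cs^{2\alpha-1+(2l-2)(\alpha-1)}=Cs^{1-2l(1-\alpha)}. $$
Letting $s\to0$ gives $\omega^l=0$.
\end{proof}

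This applies to every linear combination of the forms in a tuple. Ranks are far from determining a tuple, however. On $\R^4$, take three forms spanning the self-dual $2$-forms. All their non-zero combinations have rank $4$, while the numbers $\omega_i\wedge\omega_j/\omega_1^2$ are linear invariants that vary continuously. The proof of Theorem \ref{forms} has to recover all linear invariants at once.

\section{Setting up the proof of Theorem \ref{main}}

Both theorems follow from the next statement about smooth maps. Its point is that the required accuracy is only polynomial in the Lipschitz constant.

\begin{prop}\label{stable}
For every $m$ there is $N=N(m)\geq 2$ with the following property. For any two tuples $(\omega_j)$, $(\omega'_j)$ of constant $2$-forms on $\R^m$, there is $K_0$ such that the tuples are linearly equivalent whenever, for some $K\geq K_0$, there are smooth maps $u,v:B(0,K^N)\to\R^m$ satisfying:
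\begin{enumerate}[\normalfont (a)]
\item $|u(0)|,|v(0)|,|Du|,|Dv|\leq K$;
\item $u\circ v$ and $v\circ u$ are within $K^{-N}$ of the identity on $B(0,K^{N-2})$;
\item $u^*\omega'_j=\omega_j+d\beta_j$ for smooth $1$-forms $\beta_j$ with $|\beta_j|\leq K^{-N}$.
\end{enumerate}
\end{prop}

In this section we deduce Theorem \ref{main} from Proposition \ref{stable}. We may assume that $\theta\leq1$ and, after left translations, that $f(0)=0$. Since $(1-\epsilon)Q\leq Q'\leq Q/(1-\epsilon)$ and $Q,Q'$ are integers at most $n^2$, we have $Q=Q'$ once $\epsilon$ is small.

Let $R$ range over small powers of $1/2$, and put
$$ f_R=\delta_{1/R}\circ f\circ\delta_R,\qquad g_R=f_R^{-1}. $$
These maps are defined on balls of radius comparable to $1/R$. They are $(1-\epsilon)$-H\"older with constant $O(R^{-\epsilon})$, and
\begin{equation}\label{vertical}
|\pi'f_R(zx)-\pi'f_R(x)|=O\big(R^\theta d(x,zx)^{1+\theta}\big)\qquad(z\in G_2).
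\end{equation}

Call a quantity \textit{moderate} if it is $O(R^{-C\epsilon})$ and \textit{negligible} if it is $O(R^{c-C\epsilon})$. Here $C$ depends only on $n$, and $c\in(0,1)$ only on $n$ and $\theta$. The constants implicit in $O$ may depend on $f$, $G$ and $G'$. A statement about all moderate points is asserted uniformly on $\{|x|\leq R^{-C_0\epsilon}\}$, for any $C_0$ depending only on $n$. We use finitely many such statements, and we take $\epsilon$ so small that $C\epsilon<c/2$ in each of them.

For moderate $x,y$, write $x\approx y$ if $|x-y|$ is negligible. Since the group law is polynomial and \eqref{ballbox} holds, this is equivalent to $|x^{-1}y|$ being negligible, and also to $d(x,y)$ being negligible. Products, inverses, $f_R$ and $g_R$ therefore preserve moderate points and respect $\approx$.

\begin{lemma}\label{equivariance}
For moderate $x\in G$ and $z\in G_2$, we have $f_R(zx)\approx f_R(z)f_R(x)$.
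\end{lemma}
\begin{proof}
Let $\tau=R^{\theta/2}$. Along a geodesic, choose points $p_0=0,p_1,\dots,p_I=x$ with $d(p_i,p_{i+1})\leq\tau$ and with $I\tau$ moderate. Put
\begin{gather*}
\nu_i=f_R(zp_i)f_R(p_i)^{-1},\\
a_i=f_R(zp_i)^{-1}f_R(zp_{i+1}),\qquad b_i=f_R(p_i)^{-1}f_R(p_{i+1}).
\end{gather*}
Then $\nu_i^{-1}\nu_{i+1}=\Ad_{f_R(p_i)}(a_ib_i^{-1})$.

The element $a_ib_i^{-1}$ lies within distance $O(R^{-\epsilon}\tau^{1-\epsilon})$ of $0$. By \eqref{ballbox}, its components outside $V'_1$ are $O(R^{-2\epsilon}\tau^{2-2\epsilon})$. By \eqref{vertical}, its first component is a moderate multiple of $R^\theta=\tau^2$. Hence $|\nu_i^{-1}\nu_{i+1}|$ is a moderate multiple of $\tau^2$.

In a left-invariant Riemannian metric, the distance from $\nu_0$ to $\nu_I$ is then a moderate multiple of $\tau$. So $\nu_I\approx\nu_0=f_R(z)$.
\end{proof}

\begin{lemma}\label{psi}
There is a graded Lie algebra isomorphism $\psi:G_2\to G'_2$, independent of $R$, such that
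\begin{equation}\label{E}
f_R(zx)\approx\psi(z)f_R(x),\qquad g_R(z'y)\approx\psi^{-1}(z')g_R(y)
\end{equation}
for all moderate $x\in G$, $y\in G'$, $z\in G_2$ and $z'\in G'_2$. Moreover $\dim V_1=\dim V'_1$.
\end{lemma}
\begin{proof}
Let $Y$ lie in a bounded subset of $V_j$, where $j\geq2$. It is the $2^j$-th power of $\delta_{1/2}Y$. By Lemma \ref{equivariance},
$$ f_R(Y)\approx2^jf_R(\delta_{1/2}Y)=2^j\delta_{1/2}f_{R/2}(Y). $$
So the components $y_i(R)\in V'_i$ of $f_R(Y)$ satisfy
$$ y_i(R)=2^{j-i}y_i(R/2)+O(R^c) $$
for some $c\in(0,1)$. There are three cases.
\begin{itemize}
\item If $i=j$, then $y_j(R)$ converges as $R\to0$, with error $O(R^c)$.
\item If $i<j$, then $|y_i(R/2)|\leq\frac12|y_i(R)|+O(R^c)$, and so $y_i(R)=O(R^c)$.
\item If $i>j$, then $|y_i(R)|\leq\frac12|y_i(R/2)|+O(R^c)$. Iterating this and using $y_i(R)=O(R^{-n\epsilon})$, we again get $y_i(R)=O(R^c)$.
\end{itemize}

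Every element of $G_2$ is a product $Y_2\cdots Y_s$ with $Y_j\in V_j$. By Lemma \ref{equivariance}, it follows that $f_R$ converges on bounded subsets of $G_2$, with negligible error, to a continuous homomorphism $\psi$ with $\psi(V_j)\subset V'_j$. In our coordinates $\psi$ is a graded Lie algebra homomorphism.

A moderate $z\in G_2$ can be written as $\delta_\lambda z_0$, with $z_0$ bounded and $\lambda\geq 1$ a moderate power of $2$. Then $f_R(z)=\delta_\lambda f_{\lambda R}(z_0)\approx\psi(z)$. This gives the first half of \eqref{E}.

If $\psi(z)=0$, then $z=g_R(f_R(z))\approx0$, and so $z=0$. Thus $\dim V_j\leq\dim V'_j$ for $j\geq2$. But
$$ \sum_j(j-1)\dim V_j=Q-n=Q'-n=\sum_j(j-1)\dim V'_j, $$
so the dimensions agree in every layer, and $\psi$ is an isomorphism. Applying $g_R$ to the first half of \eqref{E} gives the second.
\end{proof}

Let $\eta=R^c$, with $c\in(0,1)$ small enough that the errors in \eqref{E} are $O(\eta)$, and now let $\tau=\eta^{1/2}$. Define
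$$ u^0=\pi'\circ f_R|_{V_1},\qquad v^0=\pi\circ g_R|_{V'_1},\qquad u=(u^0)_\tau,\qquad v=(v^0)_\tau. $$
Let $\Omega(a,b)=\psi[a,b]$ on $V_1$ and $\Omega'(a,b)=[a,b]$ on $V'_1$. Both are constant $2$-forms with values in $V'_2$.

\begin{lemma}\label{data}
For small $R$, the following hold at moderate points.
\begin{enumerate}[\normalfont (i)]
\item $|Du|,|Dv|\leq R^{-2\epsilon}$, and $u\approx u^0$, $v\approx v^0$.
\item $v(u(x))\approx x$ and $u(v(y))\approx y$.
\item $u^*\Omega'=\Omega+d\beta$, where $\beta$ is smooth and negligible.
\item $[u(x),\psi Y]\approx\psi[x,Y]$ for unit vectors $Y\in V_j$, $j\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,x'\in V_1$ with $|x-x'|\leq\tau$. In the group, $x'=z\cdot x\cdot(x'-x)$, where $z\in G_2$ is moderate and $z_2=-\frac12[x,x']$. By \eqref{E},
\begin{equation}\label{step}
f_R(x')=\psi(z)\,f_R(x)\,b+O(\eta),\qquad d(0,b)=O(\rho),\quad\rho:=R^{-\epsilon}\tau^{1-\epsilon}.
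\end{equation}
The first layer of \eqref{step} gives $u^0(x')-u^0(x)=b_1+O(\eta)=O(\rho)$. Hence $u-u^0=O(\rho)$ and $|Du|=O(\rho/\tau)=O(R^{-3\epsilon/2})$. The same argument applies to $v$, and this proves (i).

Write $f_R(x)=z'\cdot u^0(x)$ with $z'\in G'_2$. Applying $g_R$ and \eqref{E}, and taking the first layer, gives $x\approx v^0(u^0(x))$. Together with (i) and symmetry, this proves (ii).

Let $\Sigma(x)$ be the $V'_2$-component of $f_R(x)$. Since $b_2=O(\rho^2)$, the second layer of \eqref{step} shows that
$$ \Sigma(x')-\Sigma(x)+\tfrac12\psi[x,x']-\tfrac12[u^0(x),u^0(x')] $$
is a moderate multiple of $\tau^2$. Fix $x$, convolve in $x'$ with $\varrho_\tau$, and differentiate at $x'=x$. We find that $d\Sigma_\tau+\frac12\psi[x,dx]-\frac12[u^0,du]$ is a moderate multiple of $\tau$. By (i), the smooth form
$$ \beta=\tfrac12[u,du]-\tfrac12\psi[x,dx]-d\Sigma_\tau $$
is therefore negligible. Since $d\beta=u^*\Omega'-\Omega$, this proves (iii).

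For (iv), apply \eqref{E} to $x\cdot(\tau Y)=(\tau\Ad_xY)\cdot x$. This gives
$$ f_R(x)^{-1}f_R(x\cdot\tau Y)=\tau\Ad_{f_R(x)^{-1}}\psi\Ad_xY+(\text{a moderate multiple of }\tau^2). $$
The left side lies within distance $O(R^{-\epsilon}\tau^{(1-\epsilon)/j})$ of $0$. So its $V'_{j+1}$-component is a moderate multiple of $\tau^{1+1/j}$. The $V'_{j+1}$-component of the first term on the right is $\tau(\psi[x,Y]-[u^0(x),\psi Y])$. Dividing by $\tau$ proves (iv).
\end{proof}

\begin{lemma}
Proposition \ref{stable} implies Theorem \ref{main}.
\end{lemma}
\begin{proof}
We add three variables in order to express (iv) by $2$-forms. Let $t_1,t_2,t_3$ be coordinates on $\R^3$. On $V_1\oplus\R^3$ and $V'_1\oplus\R^3$, consider the following corresponding forms:
\begin{itemize}
\item the components of $\Omega$ and of $\Omega'$;
\item the forms $dt_a\wedge dt_b$, on both sides;
\item the forms $d\ell\wedge dt_a$ and $d\ell'\wedge dt_a$, where $\ell(x)=\lambda(\psi[x,Y])$ and $\ell'(y)=\lambda([y,\psi Y])$. Here $Y$ runs over a graded basis of $G_2$, and $\lambda$ over a basis of the dual of $G'_2$.
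\end{itemize}
These two tuples do not depend on $R$. Note that
$$ (u\times\mathrm{id})^*(d\ell'\wedge dt_a)-d\ell\wedge dt_a=d\big((\ell'\circ u-\ell)\,dt_a\big). $$

Let $K=R^{-2\epsilon}$ and $N=N(\dim V_1+3)$. The ball of radius $K^N$ consists of moderate points. If $\epsilon$ is small in terms of $n$ and $\theta$, then the negligible quantities in Lemma \ref{data} are less than $K^{-N}$ for small $R$. So $u\times\mathrm{id}$ and $v\times\mathrm{id}$ satisfy the hypotheses of Proposition \ref{stable}, with $K$ arbitrarily large. Let $\hat A$ be a linear equivalence of the two tuples.

Since $\hat A$ preserves all three forms $dt_a\wedge dt_b$, we have $\hat A^*dt_a=c_a\,dt_a$ with $c_ac_b=1$ for $a\neq b$. After replacing $\hat A$ by $-\hat A$ if necessary, all $c_a$ equal $1$. Then $\hat A$ restricts to an isomorphism $A:V_1\to V'_1$. Also $(\hat A^*d\ell'-d\ell)\wedge dt_a=0$ for every $a$, so $\ell'\circ A=\ell$. Therefore
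$$ [Ax,Ay]=\psi[x,y],\qquad[Ax,\psi Y]=\psi[x,Y]\qquad(x,y\in V_1,\ Y\in G_2). $$
As $\psi$ preserves brackets, $A\oplus\psi$ is an isomorphism of graded Lie algebras.
\end{proof}

\section{Proof of Proposition \ref{stable}}\label{proofstable}

In this section $\eta=K^{-N}$. We write $X\lesssim Y$ or $X=O_*(Y)$ if $|X|\leq K^CY$, with $C$ depending only on $m$ and not on $N$. We take $K_0$ so large that each of the finitely many constants below that depend on the tuples is at most $K_0$. Such constants are then absorbed by the notation.

All estimates take place on balls $B(0,\rho)$ with $\rho\lesssim1$, which we call \textit{admissible}. We choose $N$ last. It will be large enough that these balls lie in $B(0,K^{N-2})$, and that each of our bounds of the form $O_*(\eta^c)$, with $c=c(m)>0$, is less than $1/K$.

The hypotheses are essentially symmetric in $u$ and $v$. Indeed, by (b), (c) and Lemma \ref{primitives}(i),
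$$ v^*\omega_j=(u\circ v)^*\omega'_j-d(v^*\beta_j)=\omega'_j+d\beta'_j,\qquad\beta'_j\lesssim\eta. $$

We begin with a single pair $\omega=\omega_j$, $\omega'=\omega'_j$. Let
$$q:\R^m\to E=\R^m/\ker\omega,\qquad q':\R^m\to E'=\R^m/\ker\omega'$$
be the quotient maps. We regard $\omega$ and $\omega'$ also as symplectic forms on $E$ and $E'$.

\begin{lemma}\label{oneform}
The forms $\omega$ and $\omega'$ have the same rank $2r$. If $r\geq1$, give $E$ and $E'$ the volume forms $\vol=\omega^r/r!$ and $\vol'=(\omega')^r/r!$. Then there are smooth maps $\bar u$ from $E$ to $E'$ and $\bar v$ from $E'$ to $E$, with values at $0$ and derivatives of size $O_*(1)$, such that the following hold on admissible balls, and also with the two sides exchanged.
\begin{enumerate}[\normalfont (i)]
\item $q'\circ u=\bar u\circ q+O_*(\eta^{1/2})$.
\item $\bar v\circ\bar u=\mathrm{id}+O_*(\eta^{1/2})$.
\item $\bar u^*\omega'=\omega+d\bar\beta$ with $\bar\beta\lesssim\eta$.
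\item If $F$ is Lipschitz and supported in an admissible ball of $E'$, then
$$ \int_E\bar u^*(F\vol')=\int_{E'}F\vol'=\int_E(F\circ\bar u)\vol+O_*(\eta\Lip F). $$
\end{enumerate}
\end{lemma}
\begin{proof}
If $(\omega')^l=0$, then Lemma \ref{primitives}(ii) gives $\omega^l=-d\beta_{(l)}$ with $\beta_{(l)}\lesssim\eta$. Integrating against a fixed test form shows that the constant form $\omega^l$ vanishes. By symmetry, the ranks agree.

Choose linear splittings $\R^m=E\oplus\ker\omega=E'\oplus\ker\omega'$. Put $\bar u=q'\circ u|_E$ and $\bar v=q\circ v|_{E'}$. Then (iii) follows by restricting (c) to $E$.

Let $\xi$ be a coordinate function of $q'$. Since $d\xi\wedge(\omega')^r=0$,
$$ d(\xi\circ u)\wedge\omega^r=-d(\xi\circ u)\wedge d\beta_{(r)}=d\big(d(\xi\circ u)\wedge\beta_{(r)}\big). $$
The coefficients on the left are, up to constants, the derivatives of $\xi\circ u$ along $\ker\omega$. Convolving at scale $s=\eta^{1/2}$, we find that the derivatives of $(\xi\circ u)_s$ along $\ker\omega$ are $O_*(\eta/s)$. Also $(\xi\circ u)_s-\xi\circ u\lesssim s$. This proves (i), and (ii) follows from (i) and (b).

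By Lemma \ref{degree}, there is $a=\pm1$ with $\int\bar u^*(F\vol')=a\int F\vol'$. By (iii), Lemma \ref{primitives}(ii) and an integration by parts,
$$ \int_E\bar u^*(F\vol')=\int_E(F\circ\bar u)\vol+O_*(\eta\Lip F). $$
Taking $F$ to be a fixed non-negative bump function shows that $a=1$. This proves (iv).
\end{proof}

We now return to the whole tuple. Let $\mathcal H$ be the vector space of pairs $(A,D)$ of $m\times m$ matrices such that
\begin{equation}\label{adjointpair}
\omega'_j(Ae,w)=\omega_j(e,Dw)\qquad\text{for all }j\text{ and all }e,w\in\R^m.
\end{equation}
Let $\mathcal H_1$ be its projection to the first factor, and put $\sigma_0=\eta^{1/(8m+16)}$. The next lemma is the key step.

\begin{lemma}\label{adjoint}
For $\sigma_0\leq\sigma\leq1$ and $x_0$ in an admissible ball,
$$\dist(Du_\sigma(x_0),\mathcal H_1)\lesssim\sigma_0.$$
\end{lemma}
\begin{proof}
Let $\varphi(x)=\varrho_\sigma(x_0-x)$ and $\tau=\eta^{1/4}$, and define
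$$ A=Du_\sigma(x_0)=\int\varphi(x)\,Du(x)\,dx,\qquad D=\int\varphi(x)\,Dv_\tau(u(x))\,dx. $$
Neither matrix depends on $j$. Put $M=\sigma^{-m-2}\leq\eta^{-1/8}$, and write $\simeq$ for equality up to $O_*(M\eta^{1/4})$. We will show that \eqref{adjointpair} holds with $\simeq$ in place of $=$, for all $j$ and all unit vectors $e,w$. Since $\mathcal H$ is the kernel of a linear map that depends only on the tuples, it will follow that $(A,D)$ is within $O_*(\eta^{1/8})$ of $\mathcal H$.

Fix $j$ and use the notation of Lemma \ref{oneform}. If $r=0$ there is nothing to prove. We denote the images of $e$ and $w$ in $E$ and $E'$ by the same letters. Consider the linear functions $h=\omega(e,\cdot)$ on $E$ and $h'=\omega'(\cdot,w)$ on $E'$. Let $\bar\varphi\,\vol$ be the push-forward of $\varphi\,dx$ by $q$. Then $\|\bar\varphi\|_{C^2}\lesssim M$.

Integrating by parts and using Lemma \ref{oneform}(i), we get
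\begin{equation}\label{left}
\omega'(Ae,w)=-\int(\partial_e\varphi)\,(h'\circ q'\circ u)\,dx\simeq-\int_E(\partial_e\bar\varphi)\,(h'\circ\bar u)\,\vol.
\end{equation}

To treat the other side, put $H=h\circ\bar v$. Let $\tilde H$ be the convolution of $H$ with the push-forward of $\varrho_\tau$ by $q'$, and let $\Gamma=\partial_w\tilde H$. Then
$$ \tilde H-H\lesssim\tau,\qquad\Gamma\lesssim1,\qquad\Lip\Gamma\lesssim1/\tau. $$
Lemma \ref{oneform}(i), applied first to $v$ and then to $u$, gives
\begin{align*}
\omega(e,Dv_\tau(y)w)&=\Gamma(q'y)+O_*(\eta^{1/2}/\tau),\\
\Gamma(q'u(x))&=\Gamma(\bar u(qx))+O_*(\eta^{1/2}/\tau).
\end{align*}
Hence $\omega(e,Dw)\simeq\int_E\bar\varphi\,(\Gamma\circ\bar u)\,\vol$.

Let $\Phi=\bar\varphi\circ\bar v$. By Lemma \ref{oneform}(ii), we have $\bar\varphi\simeq\Phi\circ\bar u$. We may apply Lemma \ref{oneform}(iv) to $F=\Phi\Gamma$, since $\Lip F\lesssim M/\tau$. This yields
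\begin{equation}\label{middle}
\omega(e,Dw)\simeq\int_{E'}\Phi\,\partial_w\tilde H\,\vol'\simeq\int_{E'}\Phi\,\partial_wH\,\vol'.
\end{equation}
In the last step we moved $\partial_w$ onto $\Phi$ and used $\tilde H-H\lesssim\tau$.

Contracting the volume forms with $w$ and $e$ gives the identities
\begin{align*}
(r-1)!\,(\partial_wH)\,\vol'&=dh'\wedge dH\wedge(\omega')^{r-1},\\
(r-1)!\,(\partial_e\bar\varphi)\,\vol&=d\bar\varphi\wedge dh\wedge\omega^{r-1}.
\end{align*}
Insert the first into \eqref{middle}. By Lemma \ref{oneform}(iii) and Lemma \ref{primitives}(ii), replacing $(\omega')^{r-1}$ by $(\bar v^*\omega)^{r-1}$ costs $O_*(M\eta)$. Integrating by parts and using the second identity, we obtain
\begin{align*}
\omega(e,Dw)&\simeq\frac1{(r-1)!}\int_{E'}\Phi\;dh'\wedge dH\wedge(\bar v^*\omega)^{r-1}\\
&=-\frac1{(r-1)!}\int_{E'}h'\;\bar v^*\big(d\bar\varphi\wedge dh\wedge\omega^{r-1}\big)\\
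&=-\int_{E'}h'\;\bar v^*\big((\partial_e\bar\varphi)\,\vol\big).
\end{align*}
Finally, $h'=h'\circ\bar u\circ\bar v+O_*(\eta^{1/2})$. So Lemma \ref{oneform}(iv) for $\bar v$ gives
$$ \omega(e,Dw)\simeq-\int_{E'}\bar v^*\big((h'\circ\bar u)(\partial_e\bar\varphi)\,\vol\big)=-\int_E(\partial_e\bar\varphi)\,(h'\circ\bar u)\,\vol. $$
Comparing with \eqref{left} completes the proof.
\end{proof}

Let $Z=\bigcap_j\ker\omega_j$ and $Z'=\bigcap_j\ker\omega'_j$. If $(A,D)\in\mathcal H$, then $AZ\subset Z'$ and $DZ'\subset Z$.

\begin{lemma}\label{invertible}
The space $\mathcal H_1$ contains an invertible matrix, and $\dim Z=\dim Z'$.
\end{lemma}
\begin{proof}
The maps $u_{\sigma_0}$ and $v$ satisfy the hypotheses of Lemma \ref{degree}. So for a fixed non-negative bump function $F$,
$$ \int(F\circ u_{\sigma_0})\det Du_{\sigma_0}=\pm\int F. $$
The integrand on the left is supported in an admissible ball. Hence $|\det Du_{\sigma_0}|\geq K^{-C}$ at some point of that ball. By Lemma \ref{adjoint}, some element of $\mathcal H_1$ has determinant within $O_*(\sigma_0)$ of this one, and is therefore invertible. It follows that $\dim Z\leq\dim Z'$. The reverse inequality holds by symmetry.
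\end{proof}

Fix an invertible $A_0\in\mathcal H_1$, chosen in terms of the tuples only. Replace $\omega'_j$ by $A_0^*\omega'_j$ and $u$ by $A_0^{-1}u$. Then $Z=Z'$, and there is a matrix $S$ with
$$ \omega'_j(e,w)=\omega_j(e,Sw)\qquad\text{for all }j. $$
Both tuples, and $S$, descend to $V=\R^m/Z$. It suffices to prove that the tuples are linearly equivalent on $V$, where neither has a common kernel. We may assume $V\neq0$.

Let $\mathcal A$ be the set of $a\in\End V$ for which there is $a^\dagger\in\End V$ with
$$ \omega_j(ae,w)=\omega_j(e,a^\dagger w)\qquad\text{for all }j,e,w. $$
The map $a^\dagger$ is unique, and the skew-symmetry of the forms makes $\mathcal A$ an algebra with involution. The element $S$ is hermitian because the $\omega'_j$ are skew-symmetric. It is invertible because they have no common kernel. If $(A,D)\in\mathcal H$, then the map induced by $A$ on $V$ lies in $\mathcal A$, with $A^\dagger=DS^{-1}$.

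For hermitian $T$, let $\omega^T$ denote the tuple of $2$-forms $(\omega_j(\cdot,T\cdot))_j$. Then $\omega^1=(\omega_j)$, $\omega^S=(\omega'_j)$, and
\begin{equation}\label{congruence}
a^*\omega^T=\omega^{a^\dagger Ta}\qquad(a\in\mathcal A).
\end{equation}
So we must solve $a^\dagger Sa=1$. By Lemma \ref{involution}, the following lemma is all that remains.

\begin{lemma}\label{signature}
For each signed quotient $(\chi,J)$ of $\mathcal A$ on the list of Lemma \ref{involution}, the matrices $J\chi(S)$ and $J$ have the same signature.
\end{lemma}
\begin{proof}
The linear map $T\mapsto\omega^T$ is injective. So there is a real-linear map $\Pi$, from tuples of $2$-forms on $V$ to $M_l(\mathbb F)$, with $\Pi(\omega^T)=J\chi(T)$ for all hermitian $T$. Extend $\chi$ to a real-linear map on $\End V$. Choose a hermitian $T_0$ with $\chi(T_0)=J^{-1}$, by lifting $J^{-1}$ and symmetrizing. If $a\lesssim1$ and $\dist(a,\mathcal A)\lesssim\sigma_0$, then \eqref{congruence} gives
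\begin{align}
\operatorname{Re}\tr\Pi(a^*\omega^{T_0})&=|\chi(a)|^2+O_*(\sigma_0),\label{positive}\\
\Pi(a^*\omega^S)&=\overline{\chi(a)}^{\,t}J\chi(S)\chi(a)+O_*(\sigma_0).\label{quadratic}
\end{align}
Here $|\cdot|$ is the Hilbert--Schmidt norm.

Put $\sigma_1=\sigma_0^{1/4}$. Identify $V$ with a complement of $Z$. For $i=0,1$, let $W_i$ be the restriction of $u_{\sigma_i}$ to $V$, followed by the projection to $V$. By Lemma \ref{adjoint}, the derivatives of $W_0$ and $W_1$ are within $O_*(\sigma_0)$ of $\mathcal A$. Define
$$ M_i=\overline{\chi(DW_i)}^{\,t}J\chi(S)\chi(DW_i). $$

Since $W_0-W_1\lesssim\sigma_1$, Lemma \ref{primitives}(i) shows that $(W_0-W_1)^*\omega^{T_0}$ has a primitive of size $O_*(\sigma_1)$. Integrate \eqref{positive}, with $a=D(W_0-W_1)$, against a fixed non-negative cutoff function equal to $1$ on $B(0,2)$. We get
$$ \int_{B(0,2)}|\chi(DW_0)-\chi(DW_1)|^2\lesssim\sigma_1, $$
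and therefore
\begin{equation}\label{L1}
\int_{B(0,2)}|M_0-M_1|\lesssim\sigma_1^{1/2}=\sigma_0^{1/8}.
\end{equation}

By (c) and Lemma \ref{primitives}(i), we have $W_0^*\omega^S=\omega^1+d\gamma$ with $\gamma\lesssim\sigma_0$. So \eqref{quadratic} gives $M_0=J+\Pi(d\gamma)+O_*(\sigma_0)$. Now convolve at the intermediate scale $t=\sigma_0^{1/2}$. Since $\Lip M_1\lesssim1/\sigma_1$,
$$ (M_0)_t=J+O_*(\sigma_0/t),\qquad(M_1)_t=M_1+O_*(t/\sigma_1). $$
Together with \eqref{L1}, this shows that $\int_{B(0,1)}|M_1-J|\lesssim\sigma_0^{1/8}$.

At some point, then, the hermitian matrix $M_1$ is so close to $J$ that it is invertible and has the signature of $J$. At this point $\chi(DW_1)$ is invertible, so $M_1$ also has the signature of $J\chi(S)$.
\end{proof}

This completes the proof of Proposition \ref{stable}, and with it the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{forms}}\label{proofforms}

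Let $N=N(m)$ and $\epsilon=1/(3N+5)$. After translations, assume $u(0)=0$. For small $R>0$, the map $u^R(x)=u(Rx)/R$ and its inverse $v^R$ are defined on balls of radius comparable to $1/R$. They are $(1-\epsilon)$-H\"older with constant $O(R^{-\epsilon})$, and $(u^R)^*\omega'_j=\omega_j$.

Let $\tilde u$ and $\tilde v$ be the convolutions of $u^R$ and $v^R$ with $\varrho_R$. Their derivatives are $O(R^{-2\epsilon})$, and they are within $O(R^{1-2\epsilon})$ of $u^R$ and $v^R$. So their compositions are within $O(R^{1-4\epsilon})$ of the identity. By \eqref{young},
$$ \tilde u^*\omega'_j=\omega_j+d\beta_j,\qquad\beta_j=O(R^{1-4\epsilon}), $$
with $\beta_j$ smooth.

Put $K=R^{-3\epsilon}$. Then $K^N=o(1/R)$ and $R^{1-4\epsilon}=o(K^{-N})$. So Proposition \ref{stable} applies to $\tilde u$ and $\tilde v$ for all small $R$. \qed

\section{Consequences}

We first restate Theorem \ref{main} for the two classes of maps in Remark \ref{examples}.

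\begin{cor}\label{classes}
For every $n$ and every $\gamma>1/2$ there is $\epsilon>0$ with the following property. Let $f$ be a $(1-\epsilon)$-bi-H\"older homeomorphism between open subsets of non-isomorphic Carnot groups of dimension $n$. Then there is no non-empty open set on which $f$ sends cosets of $G_2$ into cosets of $G'_2$. There is also none on which $f$ is $\gamma$-H\"older for the Euclidean metrics.
\end{cor}

If $G$ has step two, then by \eqref{ballbox} any $(1-\epsilon)$-H\"older map is locally $\frac{1-\epsilon}2$-H\"older for the Euclidean metrics. In step two, therefore, Question \ref{gap} is reduced to maps whose Euclidean H\"older exponent is arbitrarily close to $1/2$.

Lemma \ref{adjoint} also gives a regularity statement of Liouville type.

\begin{cor}
In the setting of Theorem \ref{forms}, the distribution $Du$ takes values in the space $\mathcal H_1$ defined by \eqref{adjointpair}.

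In particular, suppose that $m\geq2$, that the $\omega_j$ have no common kernel, and that their algebra of adjoints $\mathcal A$ consists of the scalars. Then $u$ is locally affine.
\end{cor}
\begin{proof}
Carry out the construction of Section \ref{proofforms} at an arbitrary base point, and apply Lemma \ref{adjoint} to $\tilde u$ with $\sigma=1$. It shows that the distance from $D(u*\varrho_{R^2}*\varrho_R)$ to $\mathcal H_1$ tends to $0$ locally uniformly as $R\to0$. This proves the first claim.

For the second, Theorem \ref{forms} lets us assume that $\omega'_j=\omega_j$, so that $\mathcal H_1=\mathcal A$. Then $\partial_iu_l=c\,\delta_{il}$ for a distribution $c$. Taking $l\neq i$, we get $\partial_ic=\partial_l\partial_iu_l=0$.
\end{proof}

\section{Counterexamples}

We close with three examples that mark the limits of Theorem \ref{main}.

First, some lower bound on the exponent is needed. Suppose $G$ and $G'$ have step $s$ and layers of the same dimensions. A graded linear isomorphism between them sends cosets of $G_2$ to cosets of $G'_2$. It is locally $1/s$-bi-H\"older by \eqref{ballbox}, whether or not the groups are isomorphic.

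For the other two examples, write the Heisenberg group $\mathsf H$ in coordinates $(x,y,t)$ in which the horizontal fields are $\partial_x+y\partial_t$ and $\partial_y$. The distance is then comparable to
$$|\Delta x|+|\Delta y|+|\Delta t-y\Delta x|^{1/2}.$$
The next example shows that the isomorphism in Theorem \ref{main} cannot be found by differentiation. It is a rough version of the shears studied by Xie \cite{Xi15}.

\begin{prop}\label{rough}
There is a homeomorphism of $\mathsf H$ that preserves the family of cosets of the commutator subgroup, is locally $\alpha$-bi-H\"older for every $\alpha<1$, and is nowhere differentiable in the sense of Pansu.
\end{prop}
\begin{proof}
Let $w(x)=\sum_{k\geq0}2^{-k}\cos(2^kx)$, let $W$ be a primitive of $w$, and put
$$ f(x,y,t)=(x,\,y+w(x),\,t+W(x)). $$
For small $\Delta x$ we have
$$\Delta w=O\big(|\Delta x|\log(1/|\Delta x|)\big),\qquad \Delta W-w(x)\Delta x=O\big(|\Delta x|^2\log(1/|\Delta x|)\big).$$
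So $f$ is locally $\alpha$-H\"older for all $\alpha<1$. The same holds for its inverse, which is obtained by replacing $w$ and $W$ by their negatives. Pansu differentiability at a point would make $w$ differentiable there. This is impossible by Hardy's theorem \cite{Ha16}.
\end{proof}

Finally, subcriticality does not follow from the H\"older condition, even after passing to an open subset.

\begin{prop}\label{critical}
There is a homeomorphism of $\mathsf H\times\R$ that is locally $\alpha$-bi-H\"older for every $\alpha<1$, but is not $\theta$-subcritical on any non-empty open set, for any $\theta>0$.
\end{prop}
\begin{proof}
Let $b$ be a smooth function supported in $(-1/2,1/2)$ with $b(0)=1$, and define
$$ \zeta(x,y,t)=\sum_{j\in\mathbb Z}b(y-j)\cos2\pi(t-jx),\qquad\phi=\sum_{k\geq0}2^{-k}\,\zeta\circ\delta_{2^k}. $$
The function $\zeta$ and its horizontal derivatives are bounded. So $\phi$ is locally $\alpha$-H\"older on $\mathsf H$ for every $\alpha<1$. The map $(p,r)\mapsto(p,r+\phi(p))$ is therefore locally $\alpha$-bi-H\"older.

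If $x,y,t$ are dyadic rationals, then for some $k_0$ and all small $s$,
$$ \phi(x,y,t)-\phi(x,y,t+s)=\sum_{k\geq k_0}2^{-k}\big(1-\cos(2\pi4^ks)\big)+O(|s|). $$
For $s=4^{-k}/2$ with $k$ large, this is at least $\sqrt s$. The two points lie in one coset of the commutator subgroup, at distance comparable to $\sqrt s$. Since points with dyadic coordinates are dense, the claim follows.
\end{proof}

The map in Proposition \ref{critical} goes from a group to itself. We do not know whether oscillation of this kind can occur between non-isomorphic groups. That is the part of Question \ref{gap} left open by Theorem \ref{main}.

\end{document}
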